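\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A squarefree quartic Gr\"obner basis for 3K]
{A squarefree quartic Gr\"obner basis for the Kimura 3-parameter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every tree the ideal of the Kimura 3-parameter model has an
initial ideal generated by squarefree monomials of degree at most four. The
degree is optimal. In particular the polytope of the model, which
Vodi\v{c}ka proved to be normal, has a regular unimodular triangulation. We
also prove projective normality on all trees for $\Z_4$ and $\Z_5$, two of the
three open cases of a conjecture of Dinu and Vodi\v{c}ka.
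\end{abstract}

\maketitle

\section{Introduction}

A group-based model of evolution is specified by a tree and a finite abelian
group $G$. In Fourier coordinates it is parametrized by monomials \cite{SS}, so
it can be studied through a lattice polytope and a toric ideal. The group
$\Z_2\times\Z_2$ gives the Kimura 3-parameter model, or 3-Kimura model.

Two main theorems are known for this model on arbitrary trees. Vodi\v{c}ka
\cite{Vod} proved that its polytope is normal. Micha{\l}ek and Ventura \cite{MV}
proved, with the help of a computer, that its ideal is generated in degree at
most four, as conjectured in \cite[Conjecture 30]{SS}. Our main result,
Theorem~\ref{main}, contains both: \emph{on every tree, the ideal of the
3-Kimura model has a Gr\"obner basis of degree at most four with squarefree
leading terms.} It compares with earlier work as follows.

\begin{itemize}
\item Normality says that each lattice point of a dilated polytope is a sum of
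vertices. We obtain a regular unimodular triangulation, which selects one such
sum for every point. Whether a set of vertices is a face of the triangulation
can be tested on its subsets of size at most four.
\item Gr\"obner bases of degree four were known for trivalent trees \cite{SS}.
The difficulty lies in vertices of high degree. For the group $\Z_2$, quadratic
Gr\"obner bases in that setting are constructed in \cite{Ohs}.
\item We use neither the theorem of \cite{Vod} nor that of \cite{MV}. In
particular we get a short proof of the latter without a computer.
\end{itemize}

One may also ask which other groups give normal polytopes. Dinu and Vodi\v{c}ka
\cite{DV2} showed that on trivalent trees the nontrivial ones are exactly
$\Z_2$, $\Z_3$, $\Z_2\times\Z_2$, $\Z_4$, $\Z_5$ and $\Z_7$, and they conjectured
the same answer for all trees \cite[Conjecture 5.5]{DV2}. This is known for the
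first three groups \cite{DBM,DV1,Vod}. For the last three, \cite{DV2} reports
computer checks on claw trees with up to four leaves. In Theorem~\ref{cyclic} we
prove the conjecture for $\Z_4$ and $\Z_5$. We do not settle $\Z_7$, which is the
only case left.

We rely on the following results and ideas.
\begin{itemize}
\item \emph{Inequalities.} Mauhar, Rusinko and Vernon \cite{MRV} found the facets
of the 3-Kimura polytope. As in \cite{Vod}, we use that their parity
inequalities have even slack at lattice points. Our inequalities for cyclic
groups come from subadditive functions, as in Gomory's work \cite{Gom}.
\item \emph{Gluing of trees.} Gr\"obner bases behave well under toric fiber
products \cite{SS,Sul07}, and normality on claw trees implies normality on all
trees \cite[Lemma 5.1]{Mic}.
\item \emph{Tables.} We write monomials as tables and compare rows by Hamming
distance, following \cite{MV}. The idea of shortening a table by adding two
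columns appears in \cite{DBM,MV}.
\end{itemize}

\section{The polytopes and ideals of group-based models}

Let $T$ be a tree with edge set $E$. We assume that $T$ has an inner vertex and
that all inner vertices have degree at least three, since vertices of degree two
can be suppressed. Orient the edges. A \emph{flow} is a map $E\to G$ whose
incoming and outgoing sums agree at each inner vertex. On the claw tree with $n$
leaves, the flows are the tuples $(g_1,\dots,g_n)$ with sum $0$.

\begin{defin}
A \emph{table} $S$ is a finite multiset of flows, called its \emph{rows}. The
point $x(S)\in\Z^{E\times G}$ has as its coordinate $x^j_g$ the number of rows
with entry $g$ in column $j\in E$. Two tables are \emph{compatible} if they give
the same point.
\end{defin}

The polytope $P_{G,T}$ is the convex hull of the points of the one-row tables.
Let $L$ be the lattice they generate. The polytope is \emph{normal} if, for all
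$k$, every point of $kP_{G,T}\cap L$ comes from a table. For the claw tree with
$n\ge3$ leaves we write $P_{G,n}$. In this case $L$ consists of the integer points
for which $\sum_g x^j_g$ does not depend on $j$ and
\begin{equation}\label{sum}
\sum_{j,g}x^j_g\,g=0\quad\text{in }G.
\end{equation}
Indeed, the flows supported on at most three columns show that, modulo
differences of vertices, the difference of unit vectors $e^j_g-e^j_0$ is
independent of $j$ and additive in $g$.

Tables are the monomials of a polynomial ring with one variable for each flow.
The ideal $I_{G,T}$ is spanned by the differences of compatible tables. Given a
term order, call a table \emph{reducible} if it is compatible with a smaller one.
The reducible tables are the monomials of the initial ideal.

\begin{defin}
A table is \emph{small} if it has at most four rows and they are pairwise
distinct. A term order is \emph{good} if every reducible table has a small
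reducible subtable.
\end{defin}

Thus an order is good exactly when the initial ideal is generated by squarefree
monomials of degree at most four. Such an ideal is the Stanley--Reisner ideal of
a regular triangulation of $P_{G,T}$ that is unimodular with respect to $L$, and
then $P_{G,T}$ is normal
\cite[Theorem 8.3, Corollary 8.9, Proposition 13.15]{Stu}.

For $G=\Z_2\times\Z_2$ put $P_n=P_{G,n}$. By \cite{MRV} (see also
\cite[Section 2]{Vod}), a point $x$ lies in $kP_n$ if and only if $x\ge0$,
$\sum_g x^j_g=k$ for all $j$, and
\begin{equation}\label{par}
D_{\chi,t}(x):=\sum_{j=1}^n\ \sum_{g:\ \chi(g)\ne t_j}x^j_g\ \ge\ k
\end{equation}
for every nonzero homomorphism $\chi\colon G\to\Z_2$ and every word $t\in\Z_2^n$
of odd weight. On a flow $r$, the function $D_{\chi,t}$ is the Hamming distance
between $\chi(r)$ and $t$, which is odd.

\section{Symmetries}

On a claw tree we may permute the columns and apply an automorphism of $G$ to
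all entries. We may also \emph{translate}, that is, add an element $t_j$ to every
entry of column $j$. Flows then become the tuples with sum $\sum_jt_j$; in
particular they remain flows if this sum is $0$. These operations only permute
the coordinates $x^j_g$, so they respect compatibility and convex combinations.

\section{Preliminary results}

In this section and the next, $G=\Z_2\times\Z_2$. Number the flows in any way.
The \emph{reverse lexicographic order} first compares the numbers of rows. If
these agree, it takes the first flow whose multiplicities differ, and the table
with more copies of it is the smaller one. We use it in the following way.
Suppose that $S'\prec S$ are compatible, and delete their common rows. Then
\begin{equation}\label{rev}
\text{some row $v$ of $S'$ precedes all rows of $S$,}
\end{equation}
and any subtable of $S$ that is compatible with a table containing $v$ is
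reducible.

The first lemma is an instance of the usual argument for compressed polytopes,
cf.\ \cite{Sul06}.

\begin{lem}\label{tripod}
The reverse lexicographic order is good for the claw tree with three leaves.
\end{lem}

\begin{proof}
Consider the linear functions $x^j_g$ and $(D_{\chi,t}-k)/2$, where
$k=\sum_gx^1_g$. They cut out the cone over $P_3$ in its linear span. They take
only the values $0$ and $1$ on flows, so they are integral on $L$. Hence, if
$x\in kP_3\cap L$ and all the functions that equal $1$ on a flow $v$ are positive
on $x$, then $x-x(v)\in(k-1)P_3\cap L$. This applies to any $v$ that occurs with
positive weight in a convex combination giving $x/k$. By induction on $k$, the
polytope $P_3$ is normal.

Now let $S,S',v$ be as in \eqref{rev}, and translate so that $v=0$. Six of our
functions equal $1$ on $v$: the three coordinates $x^j_0$, and the three
functions with $t=(1,1,1)$, which equal $1$ on $r$ exactly when $\chi(r)=0$. All
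six are positive on $x(S)=x(S')$. Regard them as the vertices of $K_{3,3}$.

A nonzero flow is either a permutation of $(g,g,0)$, on which exactly one
function of each kind is positive, or it has three distinct nonzero entries, and
then none is positive. So the rows of $S$ give an edge cover of $K_{3,3}$. An
inclusion-minimal subcover is a forest of at least two stars, and has at most
four edges. Let $S_0$ be the corresponding small subtable. By the first
paragraph, $x(S_0)-x(v)$ comes from a table. Thus $S_0$ is reducible.
\end{proof}

Let $T$ be obtained from trees $T_1,T_2$ by identifying a leaf edge of each into
one inner edge. A flow on $T$ consists of a flow on $T_1$, its \emph{head}, and a
flow on $T_2$, its \emph{tail}. They have the same value on the common edge,
which we call the \emph{label}. The next lemma is a case of the toric fiber
product construction \cite{Sul07}; we include the argument.

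\begin{lem}\label{glue}
If $T_1$ and $T_2$ have good orders, then so does $T$.
\end{lem}

\begin{proof}
Compare tables by their numbers of rows, then by their tables of heads, then by
their tables of tails, and finally in the reverse lexicographic order. Let
$S'\prec S$ be compatible. Their tables of heads are compatible, and so are their
tables of tails.

If the tables of heads differ, then $S$ has a small subtable whose heads can be
replaced by a smaller compatible table. The multiset of labels does not change,
so the old tails can be attached to the new heads. Hence this subtable is
reducible. The same argument works if the heads agree and the tails differ.

If both agree, delete common rows and take $v$ as in \eqref{rev}. One row of $S$
has the head of $v$, and one has the tail of $v$. They are distinct because
neither is $v$. Exchanging their tails produces $v$, so they form a reducible
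subtable.
\end{proof}

\section{The proof for the 3-Kimura model}

\subsection{Idea of the proof}
We use induction on the number of leaves of a claw tree. Let $n\ge4$. The
\emph{label} of a flow $r$ is
\[
\ell(r)=r_1+r_2=r_3+\dots+r_n .
\]
For a table $S$, let $C(S)\in\Z^G$ count the rows with each label. Compatible
tables with the same vector $C$ are handled by Lemma~\ref{glue}. To compare
the others we assign costs to the labels, and we show that if the cost of a
table can be lowered at all, then it can be lowered inside a small subtable.

Fix positive reals $\omega_g$, $g\in G$, linearly independent over $\mathbb Q$,
such that
\begin{equation}\label{cost}
\text{the smallest and the largest have a smaller sum than the other two.}
\end{equation}
For example, take $1,\sqrt5,\sqrt6,\sqrt7$. The \emph{cost} of $z\in\R^G$ is
$\omega(z)=\sum_g\omega_gz_g$, and the cost of a table $S$ is $\omega(C(S))$.

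\subsection{Changing the labels}
The \emph{sides} are $J_1=\{1,2\}$ and $J_2=\{3,\dots,n\}$. A two-element set
$K\subset G$ is a fiber of a unique nonzero homomorphism $\chi_K\colon G\to\Z_2$.
Writing $\one$ for indicator vectors, put $u_K=\one_{G\setminus K}-\one_K$. The
sum of the coordinates of $u_K$ over a two-element set $K'$ is $-2$ if $K'=K$, is
$2$ if $K'=G\setminus K$, and is $0$ otherwise. If $G=\{a,b,c,d\}$, then
\begin{equation}\label{two}
u_{\{a,c\}}+u_{\{a,d\}}=2(\one_b-\one_a),\qquad
\chi_{\{a,c\}}=\chi_{\{a,d\}}+\chi_{\{a,b\}}.
\end{equation}

For flows $r,s$ and a side $J$, let $\Delta_K^J(r,s)$ be the number of $j\in J$
with $\chi_K(r_j)\ne\chi_K(s_j)$. If $\ell(r)\in K$, this number is even when
$\ell(s)\in K$ and odd otherwise.

\begin{defin}
The set $K$ is \emph{open on $J$} in a table $S$ if $S$ has rows $r,s$ with
$\ell(r)\in K$ and $\Delta_K^J(r,s)\ge2$. It is \emph{open} if it is open on both
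sides.
\end{defin}

If $K$ is open on $J$, then any row $r'$ with label in $K$ can play the role of
$r$. Indeed, either $\Delta_K^J(r',r)\ge2$, or $\Delta_K^J(r',r)=0$ and then
$\Delta_K^J(r',s)\ge2$.

\begin{lem}\label{nec}
If $S'$ is compatible with $S$ and has fewer rows with label in $K$, then $K$ is
open in $S$.
\end{lem}

\begin{proof}
Take a row $r$ of $S$ with label in $K$, and suppose that $K$ is not open on $J$.
Then $\sum_{s\in S}\Delta_K^J(r,s)$ is the number of rows of $S$ with label
outside $K$. By compatibility the sum over $S'$ is the same. But $S'$ has more
rows with label outside $K$, and each contributes at least $1$.
\end{proof}

\begin{lem}\label{suf}
Assume that $P_{n-1}$ is normal. Let $K_1,\dots,K_p$ be open in $S$, with the
$\chi_{K_i}$ distinct, and suppose that $C'=C(S)+\sum_iu_{K_i}$ is nonnegative.
Then $S$ is compatible with a table $S'$ such that $C(S')=C'$.
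\end{lem}

\begin{proof}
Let $S$ have $k$ rows, and fix a side $J$. The columns in $J$, followed by the
column of labels, form a table on the claw tree with $|J|+1$ leaves. Let $x$ be
its point, and let $x'$ be obtained by replacing the counts $C(S)$ of the last
column by $C'$. Each $u_K$ has coordinate sum $0$, and
$\sum_g(u_K)_g\,g=\sum_gg=0$. So $x'\in L$.

We check \eqref{par} for $x'$. Write $t=(t_J,\varepsilon)$ and
$K=\{g:\chi(g)\ne\varepsilon\}$. If $K$ is none of the $K_i$, then
$D_{\chi,t}(x')\ge D_{\chi,t}(x)\ge k$. Otherwise
$D_{\chi,t}(x')=D_{\chi,t}(x)-2$. Each row $s$ contributes an odd number to
$D_{\chi,t}(x)$. If all contributions were $1$, then the word
$(\chi(s_j))_{j\in J}$ would equal $t_J$ whenever $\ell(s)\in K$, and would be at
distance $1$ from $t_J$ for all other rows. This is impossible, as $K$ is open on
$J$. Hence $D_{\chi,t}(x)\ge k+2$, as required.

Since $P_3$ and $P_{n-1}$ are normal, $x'$ comes from a table for each of the two
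sides. The last columns of these two tables agree as multisets. Joining rows
with equal last entries gives $S'$.
\end{proof}

\subsection{Small subtables}

\begin{prop}\label{key}
Assume that $P_{n-1}$ is normal. If a table $S$ is compatible with a table of
lower cost, then so is some small subtable of $S$.
\end{prop}

\begin{proof}
Suppose first that some open set $K$ has $\omega(u_K)<0$ and that both its
elements occur as labels in $S$. Take one row with each of these labels. For each
side, add at most one row to make $K$ open on that side. This is a small
subtable, and Lemma~\ref{suf} lowers its cost. From now on we assume:
\begin{equation}\label{nosimple}
\text{if $K$ is open and both its elements occur as labels, then }
\omega(u_K)\ge0 .
\end{equation}

Let $S'$ be compatible with $S$ and of lower cost, and put $z=C(S')-C(S)$. The
six vectors $u_K$ form three opposite pairs, and one vector from each pair gives
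a basis of the vectors with coordinate sum $0$. So we can write
\[
z=y_1u_1+y_2u_2+y_3u_3,\qquad y_1\ge y_2\ge y_3\ge0,
\]
where $u_i=u_{K_i}$ and the $\chi_{K_i}$ are distinct. By Lemma~\ref{nec}, $K_i$
is open whenever $y_i>0$. If $y_1\ge y_2+y_3$, write
\[
z=y_2(u_1+u_2)+y_3(u_1+u_3)+(y_1-y_2-y_3)u_1 .
\]
Otherwise all $y_i$ are positive, and we write
\[
z=\sum_{i<j}\tfrac12(y_i+y_j-y_l)(u_i+u_j),\qquad \{i,j,l\}=\{1,2,3\}.
\]
In both cases the coefficients are nonnegative, so some vector with a positive
coefficient has negative cost. This vector is not $u_1$. Indeed, if
$y_1>y_2+y_3$, then $z$ is negative at both elements of $K_1$, so both occur as
labels in $S$ and \eqref{nosimple} applies.

It is therefore a vector $u_i+u_j$ with $y_i,y_j>0$ and $y_i+y_j>y_l$. Name the
two open sets $K=\{a,c\}$ and $K'=\{a,d\}$ so that $\omega(u_K)<0$. Let $b$ be the
fourth element of $G$, and put $K''=\{a,b\}$. By \eqref{two} we have
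$\omega_b<\omega_a$. Since $z_a\le-y_i-y_j+y_l<0$, the label $a$ occurs in $S$.
By \eqref{nosimple}, \emph{the label $c$ does not occur in $S$}.

As $K$ is open on $J_1$, there are rows $r,r'$ with $\ell(r)\in K$ and
$\Delta_K^{J_1}(r,r')=2$. Both have label in $K$, hence label $a$. So their first
two entries differ by $(\delta,\delta)$, where $\chi_K(\delta)=1$.

\emph{Case 1: the rows $r,r'$ can be chosen with $\chi_{K'}(\delta)=1$.} Then
both $K$ and $K'$ are open on $J_1$ in $\{r,r'\}$. Add at most two rows of $S$ to
make them open on $J_2$. By Lemma~\ref{suf} and \eqref{two}, we can replace two
labels $a$ by two labels $b$ in this small subtable, which lowers its cost.

\emph{Case 2: there is no such choice.} Then $\chi_{K'}(\delta)=0$ and
$\chi_{K''}(\delta)=1$, so $K$ and $K''$ are open on $J_1$ in $\{r,r'\}$. Choose a
row $s$ with $\Delta_{K'}^{J_1}(r,s)=2$. Its label lies in $K'$. The elements
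$s_1+r_1$ and $s_1+r'_1$ both have $\chi_{K'}=1$, and one of them has $\chi_K=1$.
So $\ell(s)=a$ would put us in Case 1, and hence $\ell(s)=d$.

Now \eqref{nosimple} applies to $K'$ and gives
$\omega_b+\omega_c\ge\omega_a+\omega_d$. If $\omega_a<\omega_d$, this forces
$\omega_b<\omega_a<\omega_d<\omega_c$ and contradicts \eqref{cost}. Therefore
$\omega_d<\omega_a$.

Choose a row $s'$ with $\Delta_K^{J_2}(r,s')\ge2$. By \eqref{two},
\[
\Delta_{K'}^{J_2}(r,s')+\Delta_{K''}^{J_2}(r,s')\ \ge\ \Delta_K^{J_2}(r,s')\ \ge\ 2 .
\]
The two terms on the left are not both odd, since otherwise
$\ell(s')\notin K'\cup K''$, that is, $\ell(s')=c$. So one of them is at least $2$.
If it is the first, then $K$ and $K'$ are open in the set $\{r,r',s,s'\}$, and we
replace two labels $a$ by $b$. If it is the second, then $K$ and $K''$ are open
in the set $\{r,r',s'\}$, and we replace two labels $a$ by $d$. In either case
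Lemma~\ref{suf} allows the change, and the cost drops.
\end{proof}

\begin{thm}\label{main}
Let $G=\Z_2\times\Z_2$. For every tree $T$, the ideal $I_{G,T}$ has an initial
ideal generated by squarefree monomials of degree at most four. Hence $P_{G,T}$
has a regular unimodular triangulation whose minimal non-faces have at most four
vertices. The ideal $I_{G,T}$ is not generated in degree at most three.
\end{thm}

\begin{proof}
By Lemma~\ref{glue} it suffices to find good orders for claw trees. The case
$n=3$ is Lemma~\ref{tripod}. Let $n\ge4$ and assume that there is a good order
for $n-1$ leaves. Then $P_{n-1}$ is normal.

Glue the claw trees with $3$ and $n-1$ leaves to a tree $T'$, and let $\prec'$ be
a good order for $T'$. Flows on $T'$ correspond bijectively to flows on the claw
tree with $n$ leaves. Two tables are compatible on $T'$ exactly when they are
compatible on the claw tree and have the same vector $C$.

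Order the tables by the number of rows, then by cost, and then by $\prec'$. This
is a term order. Let $S'\prec S$ be compatible on the claw tree. If $S'$ has lower
cost, Proposition~\ref{key} gives a small reducible subtable of $S$. Otherwise
$C(S')=C(S)$, by the linear independence of the $\omega_g$. Then $S$ is reducible
on $T'$, and so is a small subtable of it. Compatibility on $T'$ preserves the
cost, so this subtable is also reducible on the claw tree. The order is good.

For the last claim let $G=\{0,\alpha,\beta,\gamma\}$, and consider the compatible
tables
\begin{gather*}
\{(\gamma,0,\gamma),\ (0,\gamma,\gamma),\ (\alpha,\alpha,0),\ (\beta,\beta,0)\},\\
\{(0,0,0),\ (\gamma,\gamma,0),\ (\alpha,\beta,\gamma),\ (\beta,\alpha,\gamma)\}.
\end{gather*}
Take three rows of the first table. In any table compatible with them, the first
two entries of each row lie in the same coset of $\{0,\gamma\}$. One coset
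accounts for a single row, which is thus determined. The other two rows have
equal third entries, so they are determined as well. Hence no binomial of degree
at most three can change the first table. For a general $T$, extend these flows
along three paths from an inner vertex to leaves, with $0$ on all other edges.
\end{proof}

\section{The proof for $\Z_4$ and $\Z_5$}

\subsection{Idea of the proof}
Let $G=\Z_m$ with $m\in\{4,5\}$. A \emph{hole} is an integer point of some
$kP_{G,n}$ that satisfies \eqref{sum} but does not come from a table. We show
that there are none.

We represent a hole by an \emph{array}: a $k\times n$ matrix over $G$ with $x^j_g$
entries $g$ in column $j$. Entries may be permuted freely within columns. If all
rows but two are flows, we call these two rows a \emph{bad pair}. Their sums are
opposite and nonzero. The \emph{distance} of the pair is the number of columns
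in which its rows differ. If we form a flow from the entries of a bad pair and
one more row, then the two rows left over are again a bad pair.

This restricts the other rows of the array. We then either rearrange the array
into a table, or contradict the following consequence of $x\in kP_{G,n}$:
\begin{equation}\label{valid}
\begin{gathered}
\text{if }\varphi(z)=\textstyle\sum_jf_j(z_j)\text{ is at least $\mu$ on all flows,}\\
\text{then its average over the rows of the array is at least $\mu$.}
\end{gathered}
\end{equation}

\begin{lem}\label{pair}
If there is a hole, then there is a hole with a bad pair whose rows have sums
$1$ and $-1$.
\end{lem}

\begin{proof}
Given $x\in kP_{G,n}$, append the two columns $\{1,0,\dots,0\}$ and
$\{-1,0,\dots,0\}$. The result lies in $kP_{G,n+2}$: in a convex combination,
replace each flow $v$ by $(v,1,-1)$ and $(v,0,0)$ in the ratio $1:(k-1)$.

After $k(m-1)$ such steps a hole comes from a table. Indeed, we can use the new
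entries $1$ to turn each row into a flow, and put the remaining new nonzero
entries, whose sum is $0$, in one row. Take the last hole in this sequence and a
table for its successor. Deleting the last two columns gives the required array.
\end{proof}

\begin{lem}\label{types}
Consider a bad pair.
\begin{itemize}
\item[a)] Let $m=4$. If the rows differ by an odd element in some column, then the
distance is $2$ and both differences are odd.
\item[b)] Let $m=5$. Up to symmetries preserving flows, the nonzero columns of the
pair are $\{\pm a_j\}$, where $(a_j)$ is $(1)$, $(1,2)$ or $(1,1,1)$.
\end{itemize}
\end{lem}

\begin{proof}
a) After exchanging the entries of that column if necessary, the rows $u,w$ have
sums $-1,1$. The differences $w_j-u_j$ have sum $2$. No subfamily of them has sum
$1$, since exchanging those entries would give two flows. So no difference is
$1$. Then some difference is $3$, none is $2$, and exactly two are $3$.

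b) Translate each column of the pair to the form $\{\pm a_j\}$. By \eqref{sum}
this preserves flows. No sum $\sum\pm a_j$ vanishes. By the Cauchy--Davenport
theorem at most three $a_j$ are nonzero, and up to sign each is $1$ or $2$. The
families $(1,1)$, $(2,2)$, $(1,1,2)$ and $(1,2,2)$ have a vanishing signed sum.
Up to multiplication by $2$, the listed ones remain.
\end{proof}

\subsection{Box pairs}
Call a bad pair a \emph{box pair} if $m=4$ and it has an odd difference, or if
$m=5$ and it has distance $3$. By Lemma~\ref{types} and its proof, after
symmetries and exchanges it consists of the rows
\[
u=(0,\dots,0),\qquad w=(\underbrace{1,\dots,1}_{m-2},0,\dots,0),
\]
and the flows have become the rows with sum $-1$. We keep this normalization in
this subsection, and call the first $m-2$ columns the \emph{box}.

An entry of a flow $z$ is \emph{outer} if it differs from the entries of both $u$
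and $w$ in its column. Let $q(z)$ be the number of outer entries. Represent the
entries by $0,\dots,m-1$, and let $|z|$ be their sum in $\Z$. We call $z$
\emph{rising} if $|z|=m-1$. We call it \emph{falling} if $|z|=q(z)m-1$, that is,
if subtracting $m$ from each outer entry makes the sum $-1$. The reflection
$z\mapsto w-z$ preserves flows and the pair, and it exchanges rising and falling.

\begin{lem}\label{updown}
In an array of a hole with a box pair, every other row $z$ is rising or falling.
It is both exactly when $q(z)=1$.
\end{lem}

\begin{proof}
Put $q=q(z)$. We have $|z|\equiv-1\pmod m$ and $|z|\le m-2+q(m-1)$, so
$m-1\le|z|\le qm-1$. It remains to treat $q\ge3$.

Any outer entry $e$ of $z$ can be completed to a flow by entries of $u$ and $w$.
If $e$ lies outside the box, the unused box entries of $u,w$ form an arbitrary
$0/1$ word $y$ with $e-1$ ones. If $e$ lies in the box, then in the other box
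columns they form an arbitrary word $y$ with $e-2$ ones. The bad pair left over
differs in the columns of the other $q-1$ outer entries, and wherever $z$ differs
from $y$. If $e$ lies in the box, it also differs by $\pm1$ in the column of $e$.

Let $m=4$. By Lemma~\ref{types}, no outer entry lies in the box, and the box part
of $z$ equals $y$ for all choices of $e$ and $y$. After reflecting, the box part
is $(0,0)$ and all outer entries are $1$. The same lemma now gives $q=3$, so $z$
is rising.

Let $m=5$, and suppose first that $e$ lies in the box. By Lemma~\ref{types},
$q=3$, the three differences are $\pm1$, and the non-outer box entries of $z$
agree with $y$. If $e=3$, then in another box column $y$ can be both $0$ and $1$.
The entry of $z$ there would have to equal both, or to differ from both by
$\pm1$, which is impossible. So after reflecting, $e=2$ and $y=0$. Two other
entries of $z$ are $\pm1$ and the rest are $0$. As the sum is $-1$, both are $1$,
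and $z$ is rising.

Finally let $m=5$ and let all outer entries lie outside the box. After
reflecting, the box part of $z$ has at most one $1$. By Lemma~\ref{types},
$q\le4$ and the box part is within distance $1$ of every possible $y$. Hence all
outer entries are $1$ or $2$, and if a $2$ occurs then the box part is zero. So
$|z|\le8$, and $z$ is rising.
\end{proof}

\begin{prop}\label{box}
No hole has a box pair.
\end{prop}

\begin{proof}
Draw an arc $i\to j$ between box columns if some row with $q=1$ has $0$ in column
$i$ and $1$ in column $j$. Mark each box column in which a falling row with
$q\ge2$ has the entry $1$, and mark all columns reachable from these.

Suppose that a rising row $z$ with $q\ge2$ has a $0$ in a marked column. Take a
shortest path $j_0\to\dots\to j_l$ to that column from a column in which a falling
row $z'$ with $q\ge2$ has a $1$. By minimality its arcs come from distinct rows.
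List these rows in order, with $z'$ before them and $z$ after them. Exchange the
entries of consecutive rows of the list in the columns $j_0,\dots,j_l$
respectively. Then $|z'|$ drops by $1$, $|z|$ becomes $m$, and the other rows
remain flows.

The integers $z_j-w_j$ now have sum $2$. They are positive at the outer entries,
of which there are at least two, and they are $0$ or $-1$ elsewhere. So if one of
them equals $\delta>0$, at least $\delta-1$ others equal $-1$. Exchanging the
entries of $z$ and $w$ in these $\delta$ columns turns both rows into flows. By
reflection the same works for $z'$ and $u$. We obtain a table, a contradiction.

So there is no such row $z$. Let $c\in\{0,1\}^n$ be the indicator vector of the
marked columns. By Lemma~\ref{updown}, each row $z$ outside the pair is either
rising with $z\ge c$, or falling with $z\le c$ after $m$ is subtracted from its
outer entries. For $q=1$ this holds because a $0$ in a marked column forces all
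box columns containing a $1$ to be marked.

Put $p=|c|+1$, $p'=m-p$, and
\[
h(g)=\min\{pi+p'j:\ i,j\in\Z_{\ge0},\ i-j\equiv g \pmod m\}.
\]
This function is subadditive and $h(p')=pp'$. So $\varphi(z)=\sum_jh(z_j-c_j)$ is
at least $pp'$ on all flows. Each row outside the pair is obtained from $c$ by
$p'$ unit steps up or by $p$ unit steps down, so it has $\varphi\le pp'$. Also
\[
\varphi(u)+\varphi(w)\le p(p'-1)+p'(p-1)<2pp'.
\]
This contradicts \eqref{valid}.
\end{proof}

\subsection{The remaining pairs}

\begin{prop}\label{four}
There are no holes for $\Z_4$.
\end{prop}

\begin{proof}
Take a bad pair $u,w$ as in Lemma~\ref{pair}. By Proposition~\ref{box} all its
differences are even, and one of them, in column $i$ say, is $2$. Every flow
differs from $u$ in parity in an odd number of columns. By \eqref{valid}, some
row $z$ does so in at least three columns. Let $j\ne i$ be one of them. Exchange
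$u_j$ with $z_j$. If the sum of $u$ is now $2$, also exchange $u_i$ with $w_i$.
Then $u$ is a flow and $z,w$ form a box pair, contrary to Proposition~\ref{box}.
\end{proof}

Now let $m=5$. Take a hole that has a bad pair, and choose a bad pair of largest
distance $D$ among all its arrays. By Proposition~\ref{box}, $D\le2$. Normalize
the pair as in Lemma~\ref{types}, with its nonzero columns first. The nonzero
entries of a row after the first $D$ columns are its \emph{items}. We list them
after a semicolon, without recording their columns. An item can always be moved
to a row of the pair by exchanging it with a zero.

\begin{prop}\label{done}
The case $D=1$ is impossible.
\end{prop}

\begin{proof}
The pair is $(1),(-1)$. Consider another row, with first entry $a$. No nonempty
set of its items has sum $0$, since moving it to a row of the pair would increase
the distance. Suppose that a proper subset of its items has sum
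$\varepsilon=\pm1$. Moving it to the row $(-\varepsilon)$ gives a flow. The bad
pair left over has distance $1$, so $a=\varepsilon$ and exactly one item remains.
It follows that every row with at least two items is one of
\[
\pm(1;2,2),\qquad \pm(-1;-1,2),\qquad \pm(-1;2,2,2).
\]
Call $(-1;-1,2)$ and $(-1;2,2,2)$ positive, and their negatives negative. If both
kinds occur, we use their items to turn both rows of the pair into flows. This
leaves the bad pair $(-1;2),(1;-2)$, of distance at least $2$. So, after
multiplying by $-1$ if necessary, no negative row occurs.

Let $h$ take the values $0,6,2,3,4$ at $0,1,2,3,4$. It is subadditive, because
$h(g)$ is the least element of the semigroup $\{0,2,3,4,\dots\}$ congruent to
$g$. Thus $\sum_{j\ge2}h(z_j)-h(-z_1)$ is nonnegative on flows. It is negative on
the pair and zero on all other rows, contrary to \eqref{valid}.
\end{proof}

\begin{prop}\label{dtwo}
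The case $D=2$ is impossible.
\end{prop}

\begin{proof}
The pair has the columns $\{\pm1\}$ and $\{\pm2\}$. They are preserved by the
symmetry $\sigma(a,b;g,\dots)=(2b,2a;2g,\dots)$ of order four. We claim that
every row with items appears in the following list, where $\sigma$ raises the
index $i\in\Z_4$ by one.
\[
\begin{array}{c|ccccc}
i&V_i&U_i&O_i&O'_i&O''_i\\ \hline
0&(1,-2;1)&(-1,0;1)&(2,2;1)&(1,2;1,1)&(-1,2;1,3)\\
1&(1,2;2)&(0,-2;2)&(-1,-1;2)&(-1,2;2,2)&(-1,-2;2,1)\\
2&(-1,2;4)&(1,0;4)&(-2,-2;4)&(-1,-2;4,4)&(1,-2;4,2)\\
3&(-1,-2;3)&(0,2;3)&(1,1;3)&(1,-2;3,3)&(1,2;3,4)
\end{array}
\]
Let a row begin with $(a,b)$ and have $s\ge1$ items. Up to $\sigma$, either $a=2$,
or $(a,b)$ is $(0,0)$, $(-1,0)$ or $(1,2)$. If $a=2$, form the flow $(2,-2)$. The
pair left over has distance at most $2$, so $b=2$ and $s=1$, which gives $O_0$. If
$(a,b)=(0,0)$, forming the zero flow leaves a pair of distance at least $3$. In
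the last two cases, $s=1$ gives $U_0$ and $V_1$.

So let $s\ge2$. Each item $g$ forms a flow $V_i$ with entries of the pair. For
$g=1,2,3,4$ the unused entries are $y_g=(-1,2),(-1,-2),(1,2),(1,-2)$
respectively. Hence $s-1$ plus the Hamming distance from $(a,b)$ to $y_g$ is at
most $2$. For $(a,b)=(-1,0)$ this forces two items from $\{1,2\}$, which cannot
have the required sum $1$. For $(a,b)=(1,2)$ the required sum is $2$. Three items
would all equal $3$, which gives the wrong sum. Two items lie in $\{1,3,4\}$, and
we get $O'_0$ or $O''_3$. This proves the claim.

Say that $O_i,O'_i,O''_i$ have \emph{type $i$}. Write $[g]\in\{0,\dots,4\}$ for the
representative of $g$. The function $[z_1+1]+[z_2-2]+\sum_{j\ge3}[z_j]$ is at least
$4$ on flows, and its sum over the pair is $3$. It equals $4$ on flows without
items, and on all listed rows except $U_2$ and those of types $2$ and $3$. By
\eqref{valid} and symmetry, for each $i$ the array contains $U_i$ or a row of type
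$i$ or $i+1$.

Up to $\sigma$, the set of types that occur contains $\{0,2\}$, or equals
$\{0,1\}$, $\{0\}$ or $\emptyset$. So the array contains the rows on the left of
one of the following lines, possibly with $O'_i$ or $O''_i$ in place of $O_i$.
Here $N_i=\sigma^i(2,-2)$.
\[
\begin{array}{lcl}
O_0,\ O_2&\longrightarrow&N_0,\ N_2,\ V_0,\ V_2\\
O_0,\ O_1,\ U_2&\longrightarrow&N_0,\ N_1,\ U_0,\ V_1,\ V_2\\
O_0,\ U_1,\ U_2&\longrightarrow&N_0,\ (0,0),\ V_0,\ V_1,\ V_2\\
U_0,\ U_1,\ U_2,\ U_3&\longrightarrow&(0,0),\ (0,0),\ V_0,\ V_1,\ V_2,\ V_3
\end{array}
\]
The rows on the left, together with the pair, have the same first two columns
and the same items as the flows on the right. This stays true if we replace $O_i$
by $O'_i$ and $N_i$ by $V_i$, or $O_i$ by $O''_i$ and $N_i$ by $V_{i+3}$. Each flow
on the right has at most one item, so the rearrangement is possible whichever
columns contain the items. We obtain a table, a contradiction.
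\end{proof}

\begin{thm}\label{cyclic}
The polytopes $P_{\Z_4,T}$ and $P_{\Z_5,T}$ are normal for every tree $T$.
Consequently, for a finite abelian group $G\not\cong\Z_7$, the polytope $P_{G,T}$
is normal if and only if $|G|\le5$.
\end{thm}

\begin{proof}
By Lemma~\ref{pair} and Propositions~\ref{box}--\ref{dtwo} there are no holes. So
the polytopes of all claw trees are normal, and \cite[Lemma 5.1]{Mic} extends
this to all trees. The other nontrivial groups of order at most five are covered
by \cite{DBM}, \cite{DV1} and Theorem~\ref{main}. For $|G|\ge6$ and
$G\not\cong\Z_7$, the polytope is not normal by
\cite[Theorem 5.1 and Remark 5.4]{DV2}.
\end{proof}

\end{document}
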